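\documentclass[11pt]{article}
\usepackage[scale=0.75]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\hbar}
\renewcommand{\O}{\mathscr{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\formel}[1]{[\![#1]\!]}
\newcommand{\VN}{V\~u Ng\d{o}c}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hol}{hol}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title{Isospectral quantum semitoric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
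Le Floch and \VN{} proved that the joint spectrum of a simple quantum semitoric system determines the underlying classical system. We show that it determines the quantum system itself. For every $1\le N\le\infty$, two such systems whose joint spectra agree modulo $o(\h^N)$ are conjugate modulo $\O(\h^{N+1})$ by a unitary Fourier integral operator. On a compact phase space, equal spectra give an exact conjugation.

We then drop the simplicity assumption and describe all the systems with a given joint spectrum. They form finitely many conjugacy classes, indexed by explicit rearrangements of the quantum normal forms at the focus-focus points, and every rearrangement occurs. Some rearrangements are invisible in the classical limit: we find two quantizations of one system on $S^2\times S^2$ which have the same joint spectrum and are not conjugate.
\end{abstract}

\section{Introduction}

This paper asks whether one can hear a \emph{quantum} semitoric system. Inverse theorems in semiclassical analysis usually start from a spectrum and end with a classical object. Here we want to recover the operators.

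A semitoric system is an integrable system $F=(J,H)$ on a symplectic four-manifold such that $J$ is the proper momentum map of a circle action and the singularities of $F$ are elliptic or focus-focus. The Jaynes--Cummings model and the coupled angular momenta are the basic examples. The system is \emph{simple} if each level set of $J$ contains at most one focus-focus point. Pelayo and \VN{} classified simple systems~\cite{PV09}. They conjectured that such a system is determined by the joint spectrum of any commuting pair $\hat F=(\hat J,\hat H)$ which quantizes it~\cite[Conjecture 9.1]{PV11}. After the partial results~\cite{CPV,PV14,LPV}, this was proved by Le Floch and \VN~\cite[Theorem 3.9]{LV}, who computed all the symplectic invariants from the joint spectrum modulo $\O(\h^2)$.

That theorem recovers the principal symbols. It says nothing about the lower order terms of $\hat F$, nor about the quantization itself, for instance the auxiliary line bundle which defines the Hilbert spaces. It also leaves out the non-simple systems, which are classified in~\cite{PT,PPT}. For these a negative answer has been expected, see~\cite[Remarks 1.5 and 3.10]{LV} and~\cite[Section 7.3]{Pa}, and Tang~\cite{Ta} showed that they are not determined by their affine structure.

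The natural equivalence between quantum systems is conjugation by a unitary Fourier integral operator. Two commuting pairs with the same simple joint spectrum are of course intertwined by a unitary map, which is unique up to one phase for each eigenvalue. The question is whether the phases can be chosen so that this map quantizes a symplectomorphism, and hence identifies the two algebras of semiclassical observables. For Laplacians, this question was studied by Zelditch~\cite{Ze}. Our first result answers it for a class which contains all simple systems.

\begin{theo}[see Theorem~\ref{theo:main}]\label{theo:intro1}
Let $\hat F$ and $\hat F'$ be proper quantum semitoric systems, and assume that no fiber of $F$ contains two focus-focus points. Let $1\le N\le\infty$. The joint spectra agree modulo $o(\h^N)$ if and only if $\hat F$ and $\hat F'$ are conjugate modulo $\O(\h^{N+1})$ by a unitary Fourier integral operator $U$. If the phase space is compact and the joint spectra are equal, $U$ can be chosen so that $U^*\hat J'U=\hat J$ and $U^*\hat H'U=\hat H$ for $\h$ small.
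\end{theo}

As in~\cite{LV}, the operators may be pseudodifferential or Berezin--Toeplitz. On a non-compact phase space, the conjugation holds microlocally on every compact set. The case $N=1$ already contains the uniqueness statement of~\cite{LV}. Adding the constant $\h^N$ or $\h^{N+1}$ to $\hat H$ shows that neither error term can be improved.

For general systems, we attach to each focus-focus point a formal series $Z(x,y,\h)$, its \emph{quantum Eliasson series}. The flow of $H$ orders the focus-focus points of a fiber cyclically, so each focus-focus value carries a \emph{necklace} $(Z_1,\dots,Z_n)$. A \emph{rearrangement} of this necklace is a cyclic ordering of series $Z_j+2p_j\h$, where the integers $p_j$ are such that the shifts do not change the poles of $\prod_j\Gamma\big(\frac{Z_j+\h}{2\h}\big)$; see Definition~\ref{defi:rearr}. A necklace has finitely many rearrangements.

\begin{theo}[see Theorem~\ref{theo:main}]\label{theo:intro2}
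Let $\hat F$ be any proper quantum semitoric system. Modulo $\O(\h^\infty)$, the conjugacy classes of systems isospectral to $\hat F$ are in bijection with the choices of one rearrangement of each necklace of $\hat F$. In particular there are finitely many classes. Each contains a system whose joint spectrum is exactly that of $\hat F$.
\end{theo}

Non-zero shifts $p_j$ do occur, and they have no classical counterpart. As a result, Theorem~\ref{theo:intro1} fails for fibers with two focus-focus points, even if the two classical systems are assumed to be isomorphic.

The closest earlier result at the level of operators is the global normal form of Charles, Pelayo and \VN{} for compact toric systems~\cite[Theorem 5.2]{CPV}. Like them, we correct a Fourier integral operator order by order. In our case there is no global torus action to average over, and we must also prove that the first unitary operator exists, since the auxiliary bundles are not assumed to match. Near focus-focus points we rely on ideas of \VN~\cite{V00} and Miranda--\VN~\cite{MV}. The idea of reading quantum normal forms from a trace expansion is also an established one, see~\cite{ISZ} and the references there. We apply it using only the eigenvalues near regular values, and we have to separate several points of one fiber.

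The paper is organized in the following way.
\begin{itemize}[itemsep=0pt]
\item Section~\ref{sec:classical} contains the classical tools.
\item Section~\ref{sec:quantum} defines the quantum Eliasson series and states the main theorem.
\item Section~\ref{sec:series} finds what the joint spectrum determines about these series.
\item Section~\ref{sec:operators} constructs the Fourier integral operator.
\item Section~\ref{sec:construction} realizes every rearrangement by an isospectral system.
\item Section~\ref{sec:example} gives the example on $S^2\times S^2$.
\item The Appendix states the standard facts (A1)--(A5) from semiclassical analysis that we use.
\end{itemize}

\begin{rema}
It is the uniqueness part of~\cite[Theorem 3.9]{LV} that we strengthen. We compare whole spectra rather than their restrictions to a strip, and we do not propose numerical algorithms.
\end{rema}

\section{Semitoric systems and their pinch points}\label{sec:classical}

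\subsection{Symplectic preliminaries}

We follow the conventions of~\cite{LV}. A semitoric system is an integrable system $F=(J,H)$ on a connected symplectic four-manifold $(M,\omega)$ such that $J$ is proper and generates an effective action of $S^1=\RM/2\pi\ZM$, and all singularities of $F$ are non-degenerate without hyperbolic component. We do not assume simplicity. We denote by $(x,y)$ the coordinates on $\RM^2$, and we write $\{F,\nu\}=(\{J,\nu\},\{H,\nu\})$.

The following facts can be found in~\cite{V07,MZ,V03,PT}. The fibers of $F$ are connected. The image $B=F(M)$ is closed and homeomorphic to a convex polygonal set. Its boundary consists of the elliptic values, and its interior consists of the regular values and finitely many focus-focus values.

A fiber $F^{-1}(c)$ without focus-focus points will be called \emph{toric}. It has a saturated neighborhood symplectomorphic to a neighborhood of $\T^{2-e}\times\{0\}$ in $T^*\T^{2-e}\times\CM^e$, with $e\in\{0,1,2\}$. There is a local chart $I$ of $\RM^2$ centered at $c$ such that $I\circ F$ is the standard toric momentum map of this model, with values in $\RM^{2-e}\times\RM_+^e$. A smooth function which is constant on the fibers is a smooth function of $F$.

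A focus-focus fiber $F^{-1}(c)$ consists of \emph{pinch points} $m_1,\dots,m_n$ and of $n$ cylinders, which are orbits of the joint flow. On the $j$-th cylinder the flow of $H$ goes from $m_j$ to $m_{j+1}$, where $j\in\ZM/n\ZM$. On $T^*\RM^2\simeq\CM^2$, with coordinates $(X,\Xi)$, let
\[
q_1=X_1\Xi_2-X_2\Xi_1,\qquad q_2=X_1\Xi_1+X_2\Xi_2,\qquad q=q_1+iq_2 .
\]
The joint flow is $(X,\Xi)\mapsto(e^{t+i\theta}X,e^{-t+i\theta}\Xi)$. Each pinch point has an \emph{Eliasson chart}, that is, a symplectomorphism $\psi$ onto a polydisc $\{|X|,|\Xi|<\epsilon\}$ such that
\begin{equation}\label{eq:eliasson}
z\circ F=q\circ\psi,\qquad z=(x-c_1)+if(x,y),\qquad f(c)=0,\quad\partial_yf>0 .
\end{equation}
The Taylor series of $z$ at $c$ does not depend on the chart, and every real $f$ with the correct Taylor series occurs for some chart~\cite[Lemmas 4.1 and 5.1]{V03}. The fibers of $q$ in a polydisc are connected. Near $c$, action variables are given by $x$ and a multivalued function $L$ such that
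\begin{equation}\label{eq:action}
2\pi L+\sum_{j=1}^n\Im(z_j\log z_j-z_j)\quad\text{is smooth at }c .
\end{equation}

\subsection{Cohomological equations}

A \emph{cocycle} is a pair $r=(r_1,r_2)$ of real functions with $\{J,r_2\}=\{H,r_1\}$. Examples are the \emph{coboundaries} $\{F,\nu\}$ and the pairs $a(F)$. If $F$ is replaced by $g\circ F$, where $g$ is a local diffeomorphism, then multiplication by the matrix $dg(F)$ preserves these three classes. The second part of the next lemma is a case of the singular Poincar\'e lemma of~\cite{MV}. We include the proof because we need to control the domain.

\begin{lemm}\label{lemm:poincare}
A cocycle defined near a toric fiber can be written $r=\{F,\nu\}+a(F)$ near this fiber. The same holds for a cocycle on an Eliasson polydisc, on any smaller polydisc. In the latter case, $(0,a_2(F))$ is a coboundary if $a_2$ is flat at $c$.
\end{lemm}

\begin{proof}
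In the toric case we may assume that $F=(I_1,I_2)$. Let $M_i$ be the average under the flow $\phi_i^t$ of $I_i$, and let $K_i=\frac1{2\pi}\int_0^{2\pi}t\,(\phi_i^t)^*\,dt$, so that $\{I_i,K_i\nu\}=\nu-M_i\nu$. The cocycle relation gives $r=\{F,K_1r_1+K_2M_1r_2\}+M_1M_2r$.

In the polydisc we may assume that $F=(q_1,q_2)$. After subtracting $\{F,K_1r_1\}$, the function $r_1$ is $S^1$-invariant. Then $\{q_2,r_1\}=\{q_1,r_2\}$ is invariant and has average zero, so it vanishes. Thus $r_2$ is invariant and $r_1=a_1(q)$, where $a_1$ is smooth because $q$ has smooth sections.

The Taylor series of $r_2$ is a sum of terms $b(q)|X|^{2k}$ and $b(q)|\Xi|^{2k}$, which $\{q_2,\cdot\}$ multiplies by $2k$ and $-2k$. By Borel's lemma we are reduced to solving $\{q_2,\nu\}=r_2$ with $\nu$ invariant, when $r_2$ is invariant and flat at $0$. This will also prove the last assertion. Cut $r_2$ off outside the smaller polydisc, and split it as $r^++r^-$, where $r^\pm$ are invariant, flat, and supported in $\{|X|\le2|\Xi|\}$ and $\{|\Xi|\le2|X|\}$ respectively. Take
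\[
\nu=\int_{-\infty}^0r^-(e^tX,e^{-t}\Xi)\,dt-\int_0^\infty r^+(e^tX,e^{-t}\Xi)\,dt .
\]
Where the integrands do not vanish, their arguments are $\O(e^{-|t|})$. By flatness, the integrals converge with all their derivatives.
\end{proof}

The following gluing lemma will be used at each order in $\h$.

\begin{lemm}\label{lemm:glue}
Let $G=\RM$ and let $\Omega$ be open in $B$, or let $G=\RM/2\pi\ZM$ and $\Omega=B$. Let $P$ be a principal $G$-bundle over $F^{-1}(\Omega)$. Suppose that each local section $u$ of $P$ is assigned a cocycle $r[u]$, compatibly with restrictions, so that $r[u+\nu]=r[u]+\{F,\nu\}$. Call $u$ \emph{parallel} if $r[u]=0$. If parallel sections exist near each toric fiber and near each pinch point, then there is a global one.
\end{lemm}

\begin{proof}
The assignment $r$ lifts the joint flow to $P$, and the parallel sections are the invariant ones. Let $c$ be a focus-focus value. Choose a local section of $F$ through a regular point of $F^{-1}(c)$ and lift it to $P$. Over a punctured disc around $c$, this lift extends to a unique parallel section $u$.

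Consider the points of $F^{-1}(c)$ near which $u$ extends smoothly. They form a non-empty, open, flow-invariant subset of the fiber. Suppose that it contains a cylinder ending at a pinch point $m$, and let $u_m$ be parallel on a polydisc at $m$. Off the singular fiber we have $u-u_m=g(F)$, because the fibers in the polydisc are connected. The function $g$ is smooth at $c$, because $F$ is a submersion along the cylinder. So the subset contains $m$, hence the next cylinder, and by induction the whole fiber.

We now have parallel sections near all fibers. Their differences form a \v Cech cocycle of smooth $G$-valued functions on $\Omega$. It is a coboundary: use a partition of unity if $G=\RM$, and the contractibility of $B$ otherwise.
\end{proof}

\subsection{Isomorphisms}

We need a form of the classification of~\cite{PT,PPT} in which the map of the base and the matching of the pinch points are prescribed.

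\begin{prop}\label{prop:classical}
Let $F$ and $F'$ be semitoric systems with the same image, the same focus-focus values, and the same period lattices at regular values. Over each focus-focus value, let $m_j\mapsto m_j'$ be a bijection of the pinch points which preserves the cyclic order and the Taylor series of~\eqref{eq:eliasson}. Then there is a symplectomorphism $\varphi:M\to M'$ with $F'\circ\varphi=F$ and $\varphi(m_j)=m'_j$.
\end{prop}

\begin{proof}
We first work over a small disc $D$ around a focus-focus value $c$, and write $D^*=D\setminus\{c\}$. Eliasson charts give symplectomorphisms $\varphi_j$ from a polydisc at $m_j$ to one at $m'_j$, with $F'\circ\varphi_j=F$. Let $s$ be a Lagrangian section of $F$ in the first polydisc. Since the period lattices agree, there is a unique symplectomorphism $\varphi$ over $D^*$ which intertwines the joint flows and sends $s$ to $\varphi_1\circ s$. It coincides with $\varphi_1$ near $m_1$.

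Suppose that $\varphi$ coincides with $\varphi_j$ near $m_j$. By the flow, $\varphi$ extends across the $j$-th cylinder and maps it to the $j$-th cylinder of $F'$. Take a Lagrangian section through this cylinder close to $m_{j+1}$. Its images under $\varphi$ and $\varphi_{j+1}$ are Lagrangian sections through the same orbit, so they differ by the time-one flow of a function of $F'$. After composing $\varphi_{j+1}$ with this flow, $\varphi$ coincides with $\varphi_{j+1}$ near $m_{j+1}$. By induction, $\varphi$ extends to an isomorphism $\varphi_c$ over $D$.

We glue by the method of~\cite{Du} and~\cite[Section 7]{LT}. Let $B^\circ$ be $B$ minus the focus-focus values. The toric models show that the two systems are locally isomorphic over $B^\circ$. There, every local symplectomorphism which preserves $F$ is the time-one flow of a function of $F$~\cite{LT}. So the sheaf of automorphisms is $C^\infty/\mathscr A$, where $\mathscr A$ is the locally constant sheaf of functions whose time-one flow is the identity.

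The set $B^\circ$ has the homotopy type of a wedge of circles, one around each focus-focus value. Hence $H^1(B^\circ,C^\infty/\mathscr A)=H^2(B^\circ,\mathscr A)=0$, and there is an isomorphism $\varphi^\circ$ over $B^\circ$. Moreover, both maps
\[
H^0(B^\circ,C^\infty/\mathscr A)\to H^1(B^\circ,\mathscr A)\to\bigoplus\nolimits_cH^1(D_c^*,\mathscr A)
\]
are onto. We may therefore choose $\varphi^\circ$ so that each $\varphi_c^{-1}\varphi^\circ$ is the time-one flow of $g_c(F)$, with $g_c\in C^\infty(D_c^*)$. Compose $\varphi^\circ$ with the time-one flow of $-\sum_c(\chi_cg_c)(F)$, where $\chi_c\in C_0^\infty(D_c)$ equals $1$ near $c$. The result agrees with $\varphi_c$ near each $c$.
\end{proof}

\section{Quantum semitoric systems}\label{sec:quantum}

\subsection{Isospectrality and conjugacy}

We allow the three kinds of phase spaces of~\cite[Section 3]{LV}:
\begin{enumerate}[label=(M\arabic*),itemsep=0pt]
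\item $T^*Y$, where $Y$ is $\RM^2$ or a compact surface, with $\h$-pseudodifferential operators;
\item a quantizable compact K\"ahler four-manifold, with Berezin--Toeplitz operators on $H^0(M,\mathscr L^k\otimes\mathscr K)$, where $\h=1/k$ and $\mathscr K$ is any Hermitian holomorphic line bundle;
\item $\CM\times Y$, where $Y$ is a quantizable compact Riemann surface, with Berezin--Toeplitz operators.
\end{enumerate}
A \emph{proper quantum semitoric system} is a pair $\hat F=(\hat J,\hat H)$ of commuting selfadjoint semiclassical operators whose principal symbol $F$ is semitoric. If $M$ is not compact, $\hat J^2+\hat H^2$ is required to be elliptic at infinity. We denote the joint spectrum by $\Sigma_\h$. The parameter $\h$ runs through a fixed set which accumulates at $0$. A \emph{symbol} on an open subset of $\RM^2$ is a family of functions with a $C^\infty$ asymptotic expansion $a_0+\h a_1+\cdots$.

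\begin{lemm}\label{lemm:topology}
The phase space $M$ of a proper quantum semitoric system is simply connected. If it is not compact, $F$ has at most one pinch point.
\end{lemm}

\begin{proof}
In all three cases $M$ has at most one end, so the proper function $J$ has a global extremum. It is a Morse--Bott function with even indices whose critical manifolds are points and spheres. Hence $M$ is simply connected, and the number of critical manifolds is at most the sum of the Betti numbers of $M$. In cases (M1) and (M3) this sum is now at most $2$. Pinch points are critical points of $J$ and are not extrema.
\end{proof}

\begin{defi}
Let $1\le N\le\infty$. For $N=\infty$, both $o(\h^N)$ and $\O(\h^{N+1})$ stand for $\O(\h^\infty)$.
\begin{enumerate}[itemsep=0pt]
\item The spectra $\Sigma_\h$ and $\Sigma'_\h$ \emph{agree modulo $o(\h^N)$} if, uniformly on compact sets, each point of either set lies within $o(\h^N)$ of the other set.
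\item The systems $\hat F$ and $\hat F'$ are \emph{conjugate modulo $\O(\h^{N+1})$} if there is a symplectomorphism $\varphi:M\to M'$ with the following property. For every open set $W\Subset M$, there is a Fourier integral operator $U$ associated with $\varphi$, microlocally unitary on $W$, such that $U^*\hat F'U\sim\hat F+\O(\h^{N+1})$ on $W$.
\end{enumerate}
\end{defi}

Here $\sim$ denotes microlocal equality. If $M$ is compact we take $W=M$. Then $U$ can be made unitary for $\h$ small, and the estimate holds in operator norm.

\subsection{The quantum Eliasson series}

Let $\hat Q_1,\hat Q_2$ be the Weyl quantizations of $q_1,q_2$. In polar coordinates $X=Re^{i\theta}$, they are $\frac\h i\partial_\theta$ and $\frac\h i(R\partial_R+1)$. We identify $\CM$ with $\RM^2$ and put $\hat Q=\hat Q_1+i\hat Q_2$. The following is a variant of the normal form of~\cite{V00}.

\begin{prop}\label{prop:nf}
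Let $m$ be a pinch point over $c$, and let $(\psi,z)$ be as in~\eqref{eq:eliasson}. There exist a symbol $Z=z+\O(\h)$ near $c$ and a microlocally unitary Fourier integral operator $V$, associated with $\psi$, such that $VZ(\hat F)V^*\sim\hat Q$ on a polydisc. The Taylor series of $Z$ at $c$ depends only on $\hat F$ and $m$. Every real symbol with the same Taylor series as $\Im Z$ is the imaginary part of such a $Z$.
\end{prop}

\begin{proof}
Suppose that $VZ(\hat F)V^*\sim\hat Q+\h^k\hat r$, with $k\ge1$. The two components commute, so the principal symbol $r$ is a cocycle. Write $r=\{q,\nu\}+a(q)$ by Lemma~\ref{lemm:poincare}. Replacing $V$ by $e^{i\h^{k-1}\hat\nu}V$ and $Z$ by $Z-\h^ka\circ z$ gains one order. We shrink the polydisc by a summable amount at each step and conclude by Borel summation. At each step $a_2$ may be changed by a flat function, and so may $f$ at the start. Thus the last assertion follows from the uniqueness, which we now prove.

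Two normal forms give an automorphism $\gamma$ of the formal Weyl algebra $\CM\formel{X,\Xi,\h}$ such that $\gamma(q)=g(q)$. Here $g$ is the Taylor series of $\tilde Z\circ Z^{-1}$, which is $\mathrm{id}+\O(\h)$, and it is evaluated with the Moyal product. Give $\h$ degree $2$. Then $\gamma=\exp(\frac i\h\operatorname{ad}A)\circ\ell^*$, where $\ell$ is linear symplectic and $A=A_3+A_4+\cdots$, see~\cite{Fe}. The terms of degree $2$ give $\ell^*q=q$.

Suppose that $d$ is the least degree with $\{A_d,q\}\ne0$. Then $\{A_d,q_i\}$ is the part of degree $d$ of $g_i(q)-q_i$. It thus lies in both the image and the kernel of the semisimple operator $\{\cdot,q_i\}$, so it vanishes for $i=1,2$. This is a contradiction. Hence $\gamma(q)=q$ and $g=\mathrm{id}$.
\end{proof}

We call the Taylor series of $Z$ the \emph{quantum Eliasson series} at $m$. We write $Z_m$ both for this series and for a representative. The later steps of the construction do not alter the earlier terms of $Z$. So, if $U$ is microlocally unitary and associated with $\varphi$, and if $k\ge1$,
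\begin{equation}\label{eq:compare}
U^*\hat F'U\sim\hat F+\h^ka(\hat F)+\O(\h^{k+1})\text{ near }m
\ \Longrightarrow\
Z_m=Z'_{\varphi(m)}+\h^k\,dz\cdot a\pmod{\h^{k+1}}
\end{equation}
as Taylor series.

\begin{lemm}\label{lemm:eigen}
Let $\hat F$ be a proper quantum semitoric system and let $m$ be a pinch point over $c$.
\begin{enumerate}[itemsep=0pt]
\item Let $\lambda_\h\to c$ along a sequence $\h\to0$. A microlocal solution of $(\hat F-\lambda_\h)u=\O(\h^\infty)$ on the polydisc at $m$ which is negligible at a point of $\{X=0,\,\Xi\ne0\}$ is negligible on the polydisc.
\item For $\lambda\in\Sigma_\h$ in a small disc around $c$, we have $\Re Z_m(\lambda)\in\h\ZM+\O(\h^\infty)$ uniformly.
\item Whether or not $F$ has pinch points, for every compact set there is $K$ such that, for $\h$ small, the joint eigenvalues in this set are simple and at least $\h^K$ apart.
\end{enumerate}
\end{lemm}

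\begin{proof}
1. By (A3), the microsupport of $Vu$ lies in $\{\Xi=0\}$. Let $v$ be obtained from $Vu$ by a microlocal cutoff equal to $1$ near the origin, and let $\mu=\Im Z_m(\lambda_\h)$. Then $g=(\hat Q_2-\mu)v$ is microsupported in a compact subset of $\{X\neq0\}$, so it is uniformly $\O(\h^\infty)$ near $X=0$. The same is then true of
\[
v(X)=\frac i\h\int_0^1s^{-i\mu/\h}g(sX)\,ds .
\]
So $u$ is negligible near $m$, and on the polydisc by propagation.

We shall use the following consequence. If $\lambda_\h$ tends to an interior point $b$ of $B$, an $\O(\h^\infty)$ quasimode which is negligible at one regular point of $F^{-1}(b)$ is negligible on the whole fiber. It is therefore $\O(\h^\infty)$.

2. Otherwise the distance from $\Re Z_m(\lambda_\h)$ to $\h\ZM$, which is the spectrum of $\hat Q_1$, is at least some $\h^K$ along a sequence of eigenvalues. Let $u$ be a normalized eigenvector. The Weyl quantization of an $S^1$-invariant cutoff commutes with $\hat Q_1$, so it maps $Vu$ to $\O(\h^\infty)$. By the consequence above, $u=\O(\h^\infty)$, which is absurd.

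3. Otherwise, along a sequence $\h\to0$, there are two orthonormal eigenvectors whose eigenvalues differ by $\O(\h^\infty)$ and tend to some $b\in B$. If $b$ is interior, then by (A3) some normalized linear combination is negligible at a regular point of the fiber, which is absurd. The transversally elliptic case is excluded by (A5). If $b$ is a corner, we run the induction of Proposition~\ref{prop:nf} with the toric part of Lemma~\ref{lemm:poincare}. It conjugates a function of $\hat F$ to a pair of harmonic oscillators, whose joint eigenvalues are simple and $\h$ apart. This excludes the last case.
\end{proof}

Every point of $B$ is a limit of joint eigenvalues. Hence, if $a=\h a_1+\h^2a_2+\cdots$ is a real symbol on a disc contained in $B$,
\begin{equation}\label{eq:integer}
a\in\h\ZM+o(\h^N)\text{ on }\Sigma_\h\quad\Longrightarrow\quad a=n\h+\O(\h^{N+1})\text{ for some }n\in\ZM .
\end{equation}
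Indeed $a_1$ takes integer values, and then $a_2,\dots,a_N$ vanish in turn. By item~2, the series $Z_1,\dots,Z_n$ of one fiber therefore satisfy $\Re Z_j=\Re Z_1+n_j\h$, with $n_j\in\ZM$.

\subsection{Statement of the main theorem}

When discussing a single focus-focus value $c$, we translate it to the origin. The \emph{necklace} of $\hat F$ at $c$ is the list $(Z_1,\dots,Z_n)$ of the quantum Eliasson series of $m_1,\dots,m_n$, up to cyclic permutation. Recall that two power series are \emph{associate} if their quotient is a unit. We say that the fiber is \emph{separated} if $z_1,\dots,z_n$ are pairwise non-associate in $\CM\formel{x,y}$. This holds if $n=1$.

Comparing linear parts in~\eqref{eq:eliasson}, we see that $z_j=uz_k$ forces $u(0)=1$, and that $z_j$ is never associate to $\bar z_k$. In particular, a fiber is separated as soon as the $z_j$ have distinct linear parts.

\begin{defi}\label{defi:rearr}
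For $p\in\ZM$ let
\[
(Z)_p=\prod_{0\le k<p}\big(Z+(2k+1)\h\big)\ \text{ if }p\ge0,\qquad
(Z)_p=\prod_{p\le k<0}\big(Z+(2k+1)\h\big)^{-1}\ \text{ if }p<0 .
\]
A \emph{rearrangement} of $(Z_1,\dots,Z_n)$ is any cyclic ordering of the series $Z_j+2p_j\h$, where the integers $p_j$ are such that $\prod_j(Z_j)_{p_j}$ is a unit of $\CM\formel{x,y,\h}$.
\end{defi}

The factors $Z_j+l\h$ are prime. So the condition says that the factors of the numerator can be paired with associate factors of the denominator. Paired factors have the same linear part, hence the same value of $n_j+l$. Summing $\pm(t-t^{-1})t^{n_j+l}$ over all factors gives $\sum_jt^{n_j+2p_j}=\sum_jt^{n_j}$. Thus every rearrangement has the form
\begin{equation}\label{eq:perm}
Z'_j=\Re Z_{\tau(j)}+i\Im Z_{\pi(j)}
\end{equation}
for two permutations $\tau$ and $\pi$. In particular there are finitely many.

\begin{theo}\label{theo:main}
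Let $\hat F$ and $\hat F'$ be proper quantum semitoric systems, and let $1\le N\le\infty$.
\begin{enumerate}
\item Assume that the joint spectra agree modulo $o(\h^N)$. Then $F$ and $F'$ have the same focus-focus values. At each value where the fiber of $F$ is separated, the two systems have the same quantum Eliasson series modulo $\h^{N+1}$, up to order. If $N=\infty$, every necklace of $\hat F'$ is a rearrangement of the corresponding necklace of $\hat F$.
\item The systems are conjugate modulo $\O(\h^{N+1})$ if and only if their joint spectra agree modulo $o(\h^N)$ and their necklaces agree modulo $\h^{N+1}$. If $M$ is compact and both the spectra and the necklaces are equal, there is a unitary Fourier integral operator $U$ with $U^*\hat F'U=\hat F$ for $\h$ small.
\item Choose a rearrangement of each necklace of $\hat F$. There is a proper quantum semitoric system, on the same Hilbert spaces as $\hat F$, which has these necklaces and exactly the same joint spectrum as $\hat F$.
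\end{enumerate}
\end{theo}

The three items are proved in Sections~\ref{sec:series}, \ref{sec:operators} and~\ref{sec:construction} respectively. Theorem~\ref{theo:intro1} follows from items 1 and 2. The map of Theorem~\ref{theo:intro2} sends a system to its necklaces. It is well defined and injective by items 1 and 2, and surjective by item~3.

\section{Recovering the quantum Eliasson series from the joint spectrum}\label{sec:series}

By (A4) and Poisson summation, there is a symbol $\rho$ on the set of regular values, the \emph{density of states}, such that
\[
\h^2\Tr g(\hat F)=\int g\rho\,dx\,dy+\O(\h^\infty)
\]
for every test function $g$ supported in this set. We will read the series $Z_j$ from the singularities of the coefficients of $\rho$.

\begin{lemm}\label{lemm:regular}
Assume that $\Sigma_\h$ and $\Sigma'_\h$ agree modulo $o(\h^N)$. Then $B=B'$. At the common regular values, the period lattices are equal and $\rho=\rho'+\O(\h^{N+1})$.
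\end{lemm}

\begin{proof}
The set $B$ is the limit of $\Sigma_\h$. If $\lambda_\h\in\Sigma_\h$ tends to a regular value, then $\h^{-1}(\Sigma_\h-\lambda_\h)$ tends locally to the lattice $dG_0(\ZM^2)$ of (A4), which determines the period lattice. An error $o(\h)$ does not affect this limit. Near a common regular value, the eigenvalues of each system are simple and at least $C^{-1}\h$ apart. So they are matched by a local bijection which moves them by $o(\h^N)$. Hence $\h^2\Tr g(\hat F)-\h^2\Tr g(\hat F')=o(\h^N)$.
\end{proof}

\subsection{The density of states near a focus-focus value}

Consider the formal series
\[
\Psi(z)=\frac{\h\partial_z}{\sinh(\h\partial_z)}\log z=\log z+\frac{\h^2}{6z^2}+\cdots .
\]
If $Z=z+\O(\h)$, we define $\Psi(Z)$ by Taylor expansion at $z$.

\begin{lemm}\label{lemm:density}
At each order in $\h$, the series $\rho+\frac1{2\pi}\sum_{j=1}^n\det(dZ_j)\Re\Psi(Z_j)$ extends smoothly across the focus-focus value.
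\end{lemm}

\begin{proof}
Near the singular fiber, take a microlocal partition of unity $A_0+\dots+A_n\sim1$. For $j\ge1$, we choose $A_j$ microsupported in the $j$-th polydisc and equal to $1$ near $m_j$. On the microsupport of $A_0$ the map $F$ is a submersion, so $\h^2\Tr(A_0g(\hat F))$ has a smooth density at each order. For the term $j\ge1$, we conjugate by $V$ and use $Z_j$ as a coordinate. This accounts for the factor $\det(dZ_j)$ and reduces us to the case $\hat F=\hat Q$.

By Taylor's formula, the Weyl symbol of $g(\hat Q)$ is $(\mathcal Dg)(q)$. Here $\mathcal D=1+\O(\h)$ is a series of differential operators with polynomial coefficients, determined by its action on polynomials. To compute it, note that $e^{i(\theta\hat Q_1+t\hat Q_2)/\h}$ is the operator $v(X)\mapsto e^tv(e^{t+i\theta}X)$. Taking its Weyl symbol, with $\h\tau=t+i\theta$, gives Mehler's formula
\[
\mathcal D\,e^{i\Im(\tau z)}=|\cosh(\h\tau/2)|^{-2}\,e^{i\Im(\tau'z)},\qquad\tau'=\tfrac2\h\tanh(\h\tau/2).
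\]
Let $a$ be the Weyl symbol of $A_j$. An orbit of $q_2$ in the fiber $q=z$ crosses the polydisc in time $-\log|z|+\text{const}$. So the push-forward of $(2\pi)^{-2}a\,dX\,d\Xi$ by $q$ has density $-\frac1{2\pi}\log|z|$, up to a smooth symbol. By the trace formula, it remains to compute ${}^t\mathcal D\log|z|$ for $z\neq0$.

Away from $\tau=0$, the Fourier transform of $\log|z|$ is $-2\pi|\tau|^{-2}$. By Mehler's formula, that of ${}^t\mathcal D\log|z|$ is
\[
-2\pi\,\frac{|E(\tau)|^2}{|\tau|^2},\qquad E(\tau)=\frac{\h\tau/2}{\sinh(\h\tau/2)} .
\]
We have $|E|^2=E+\bar E-1+|E-1|^2$, and the coefficients of $|E-1|^2/|\tau|^2$ are polynomials. Multiplication by $\tau$ corresponds to $-2\partial_z$. Therefore, modulo polynomials and distributions supported at $z=0$,
\[
{}^t\mathcal D\log|z|=\big(E(-2\partial_z)+E(-2\partial_{\bar z})-1\big)\log|z| .
\]
For $z\ne0$ the right-hand side is $\Re\Psi(z)$.
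\end{proof}

The next lemma separates the singularities. Its proof adapts Ostrowski's classical argument for the independence of logarithms. Put $\mathcal R=\CM\formel{x,y}$. Let $w_1,\dots,w_p$ be smooth germs of the form~\eqref{eq:eliasson}, with $c=0$, whose Taylor series are pairwise non-associate. Let $\mathcal A$ be the ring of germs $a/\prod_k|w_k|^{2K}$, where $a$ is smooth and $K\ge0$. Taking Taylor series gives a homomorphism $b\mapsto[b]$ from $\mathcal A$ to the fraction field of $\mathcal R$. Its kernel consists of the flat functions.

\begin{lemm}\label{lemm:logs}
If $\sum_ka_k\log|w_k|^2+b=0$ with $a_k,b\in\mathcal A$, then $b$ and all the $a_k$ are flat.
\end{lemm}

\begin{proof}
Write $\ell_k=\log|w_k|^2$ and $\partial=\partial_y$. If $a_k$ is flat, then so is $a_k\ell_k$, and this term can be absorbed into $b$. So it suffices to exclude a non-empty relation in which no $a_k$ is flat. Take such a relation with the least number of terms, and say that it involves $k=1$. Applying $a_1\partial-\partial a_1$ gives a shorter relation, all of whose coefficients must be flat. With $\kappa_k=[a_k]/[a_1]$, this says that
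\[
\partial\kappa_k=0,\qquad\sum_k\kappa_k[\partial\ell_k]=-\partial\big([b]/[a_1]\big).
\]
Let $v$ be the valuation along the prime $[w_1]$. Since $\partial[w_1]$ is a unit, $v(\partial g)=v(g)-1$ if $v(g)\ne0$, and $v(\partial g)\ge0$ if $v(g)=0$. Hence $v(\kappa_k)=0$, and the sum on the left has valuation $-1$. But no derivative has valuation $-1$.
\end{proof}

\subsection{Proof of item 1 of Theorem~\ref{theo:main}}

Let $c=0$ be a focus-focus value of at least one of the two systems. It is interior to $B=B'$, so it is regular or focus-focus for the other one. We list the series $Z_j$ of both systems over $c$ together, with signs $\varepsilon_j=1$ for $\hat F$ and $\varepsilon_j=-1$ for $\hat F'$.

\paragraph{Step 1. Reduction to clusters.}
By Lemma~\ref{lemm:eigen} and~\eqref{eq:integer}, $\Re(Z_j-Z_1)\in\h\ZM$ modulo $\h^{N+1}$ for all $j$. We take $(\Re Z_1,y)$ as new coordinates $(x,y)$. This change has the form $\mathrm{id}+\O(\h)$ and does not affect the statement. Modulo $\h^{N+1}$ we now have $\det dZ_j=-i\partial_yZ_j$. By Lemmas~\ref{lemm:regular} and~\ref{lemm:density},
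\begin{equation}\label{eq:smooth}
\sum_j\varepsilon_j\,\partial_yZ_j\,\big(\Psi(Z_j)+\Psi(\bar Z_j)\big)\quad\text{has smooth coefficients up to order }N .
\end{equation}

Group the indices into \emph{clusters}, according to the class of $z_j$ up to association. Choose one of the $z_j$ in each cluster and call it $w$. A flat function divided by $w$ is flat. So in this cluster the quotients $z_j/w$ are smooth, with value $1$ at the origin, and we write $\log z_j=\log w+\log(z_j/w)$. Note that $\mathcal R=\CM\formel{x,w}$, and that $\partial_y$ is a unit times $\partial_w$.

Apply Lemma~\ref{lemm:logs} to each coefficient of~\eqref{eq:smooth}. The coefficient of $\log|w|^2$ comes only from the cluster of $w$. Poles along $w$ come only from the terms $\Psi(Z_j)$ of this cluster. Therefore the series
\begin{equation}\label{eq:theta}
\Theta=\sum_{j\in\text{cluster}}\varepsilon_j\,\partial_wZ_j\,\Psi(Z_j)\ \in\ \big(\mathcal R[w^{-1}]\oplus\mathcal R\log w\big)\formel\h
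\end{equation}
has its coefficients in $\mathcal R$ up to order $N$.

The coefficient of $\log w$ in $\Theta$ is $\sum\varepsilon_j\partial_wZ_j$. Its constant term gives $\sum\varepsilon_j=0$. So each cluster contains as many points of $M$ as of $M'$. In particular, $c$ is a focus-focus value of both systems.

\paragraph{Step 2. Separated fibers.}
If the fiber of $F$ is separated, each cluster consists of one series $Z$ of $\hat F$ and one series $Z'$ of $\hat F'$. Modulo $\h^{N+1}$ we have $\partial_w(Z-Z')=0$, so $Z-Z'=\sum_k\h^k\kappa_k(x)$. Here $\kappa_0=0$, because $w$ divides both $z$ and $z'$. If $\kappa_k$ were the first non-zero term, with $k\le N$, then $\Theta=\h^k\kappa_k\,\partial_wz/z+\O(\h^{k+1})$ would have a pole. Hence $Z=Z'$ modulo $\h^{N+1}$.

\paragraph{Step 3. A Borel transform.}
From now on $N=\infty$, and we work in one cluster. We have $Z_j=w+\alpha_j\h$ up to terms of degree at least $2$ in $(x,w,\h)$. Let $h_j(x,\cdot,\h)$ be the formal inverse of $Z_j(x,\cdot,\h)$. To keep track of degrees, set
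\[
Z_j^\eta=\eta^{-1}Z_j(\eta x,\eta w,\eta\h)\in\CM[x,w,\h]\formel\eta,
\]
and define $h_j^\eta$ in the same way. Let $\Theta^\eta$ be~\eqref{eq:theta} with $Z_j^\eta$ in place of $Z_j$. It is a power series in $(\h,\eta)$ with coefficients in $\mathcal M=\CM[x,w^{\pm1}]\oplus\CM[x,w]\log w$. Its coefficient of $\eta^d$ is the part of degree $d$ of $\Theta$, where $\log w$ has degree $0$. Hence all the coefficients of $\Theta^\eta$ are polynomials.

Define a $\CM[x]$-linear map $\beta:\mathcal M\to\CM[x,s^{\pm1}]$ by
\[
\beta(w^k)=0,\qquad\beta(w^{-k-1})=\frac{s^k}{k!},\qquad\beta(w^k\log w)=\frac{(-1)^{k+1}k!}{s^{k+1}}\qquad(k\ge0).
\]
Then $\beta(wg)=\partial_s\beta(g)$ and $\beta(\partial_wg)=-s\beta(g)$. Consequently $\beta(\Psi(w))=-\h/\sinh(\h s)$. We also have $\beta(\Theta^\eta)=0$. Lagrange's inversion formula reads
\[
\partial_wZ_j^\eta\;\Psi(Z_j^\eta)=\sum_{k\ge0}\frac{(-\partial_w)^k}{k!}\Big[(h_j^\eta-w)^k\,\Psi(w)\Big].
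\]
Define polynomials $P_{j,d}$ by $e^{s(h_j^\eta-w)}=e^{-\alpha_j\h s}\sum_d\eta^dP_{j,d}(x,\h,s,w)$. Applying $\beta$ gives, for each $d$,
\[
\sum_j\varepsilon_j\,e^{-\alpha_j\h s}\,P_{j,d}(x,\h,s,\partial_s)\,\frac\h{\sinh\h s}=0,
\]
where the derivatives are written to the right.

This is an identity of power series in $\h$. For $s>0$ the left-hand side is analytic in $\h\in\RM$, so the identity also holds at $\h=1$. From now on $l$ runs through the positive odd integers. Since $1/\sinh s=2\sum_le^{-ls}$, we obtain
\[
\sum_{j,l}\varepsilon_j\,e^{-(l+\alpha_j)s}P_{j,d}(x,1,s,-l)=0\qquad(s>0).
\]
Letting $s\to+\infty$, we see that the terms with a given value $\gamma$ of $l+\alpha_j$ cancel among themselves. Summing over $d$ yields
\[
\sum_{l+\alpha_j=\gamma}\varepsilon_j\exp\big(s\,h_j^\eta(x,-l,1)\big)=0 .
\]
Expand this finite sum in $s$. The two families $\big(h_j^\eta(x,-l,1)\big)_{l+\alpha_j=\gamma}$, for $\varepsilon_j=1$ and for $\varepsilon_j=-1$, have the same power sums. Hence they are equal up to order, and the same holds for the series $h_j(x,-l\h,\h)$. Now $Z_j+l\h$ is associate to $w-h_j(x,-l\h,\h)$. We have thus proved the equality of divisors
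\begin{equation}\label{eq:divisor}
\sum_{\varepsilon_j=1}\sum_l\operatorname{div}(Z_j+l\h)=\sum_{\varepsilon_j=-1}\sum_l\operatorname{div}(Z_j+l\h),
\end{equation}
in which each prime of $\CM\formel{x,y,\h}$ occurs finitely many times.

\paragraph{Step 4. Conclusion.}
If $Z_j+l\h$ and $Z_k+l'\h$ are associate, then $l'-l=\alpha_j-\alpha_k$. This is an even integer $2p$ which does not depend on $l$. Suppose that this happens for infinitely many $l$. Then $h_j(x,-l\h,\h)=h_k(x,-(l+2p)\h,\h)$ identically in $l$, since each Taylor coefficient is a polynomial in $l$. This means that $Z_j=Z_k+2p\h$.

It follows that, for $l$ large, the multiplicity of the prime $Z_j+l\h$ on either side of~\eqref{eq:divisor} is the number of series on that side which are congruent to $Z_j$ modulo $2\h\ZM$. So, up to order, the series of $\hat F'$ are $Z_j+2p_j\h$, where the $Z_j$ are those of $\hat F$. With this pairing, \eqref{eq:divisor} says exactly that $\prod_j(Z_j)_{p_j}$ is a unit. Taking the product over all clusters ends the proof.\qed

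\section{Recovering the operators from the joint spectrum}\label{sec:operators}

We prove item 2 of Theorem~\ref{theo:main}. A conjugation modulo $\O(\h^{N+1})$ maps eigenvectors to quasimodes, so the spectra agree to that order. By~\eqref{eq:compare}, the necklaces agree modulo $\h^{N+1}$.

Conversely, assume that the spectra agree modulo $o(\h^N)$ and the necklaces modulo $\h^{N+1}$. Lemma~\ref{lemm:regular} and Proposition~\ref{prop:classical} give a symplectomorphism $\varphi$ such that
\begin{equation}\label{eq:match}
F'\circ\varphi=F,\qquad Z'_{\varphi(m)}=Z_m\pmod{\h^{N+1}}\quad\text{for each pinch point }m .
\end{equation}
The cases (M1)--(M3) are distinguished by compactness and by exactness of $\omega$, so $M$ and $M'$ belong to the same one. They are simply connected by Lemma~\ref{lemm:topology}. Hence (A2) provides Fourier integral operators associated with $\varphi$, whose principal symbols are sections of a Hermitian line bundle $\mathscr E\to M$. We do not yet know that $\mathscr E$ is trivial.

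\subsection{The first order}

Let $u$ be a local unit section of $\mathscr E$, and let $U$ be microlocally unitary with principal symbol $u$. Define $r[u]$ as the principal symbol of $\h^{-1}(U^*\hat F'U-\hat F)$. It depends only on $u$, and it is a cocycle because both pairs commute. Moreover $r[e^{i\nu}u]=r[u]+\{F,\nu\}$. We check the hypotheses of Lemma~\ref{lemm:glue} for the unit circle bundle of $\mathscr E$.

\paragraph{Toric fibers.}
The bundle $\mathscr E$ is trivial near a toric fiber $F^{-1}(c)$, because this fiber can be deformed in $M$ to a circle or a point. By Lemma~\ref{lemm:poincare}, we can choose $u$ near the fiber so that $r[u]=a(F)$. Comparing quasimodes, we find that near $c$
\[
\Sigma'_\h=(\mathrm{id}+\h a)(\Sigma_\h)+\O(\h^2).
\]
But $\Sigma'_\h=\Sigma_\h+o(\h)$. So, for every $\lambda\in\Sigma_\h$ near $c$, both points $\lambda\pm\h a(\lambda)$ lie within $o(\h)$ of $\Sigma_\h$, uniformly.

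By (A4), the vector $p=dI\cdot a$ then belongs to $\ZM^2$ at regular values. Hence it is constant on $B$ near $c$. Start from eigenvalues tending to $c$ and repeat the step $\lambda\mapsto\lambda\pm\h a(\lambda)+o(\h)$ a total of $\lfloor t/\h\rfloor$ times. In the limit, $\pm tp\in I(B)$ for small $t$. Therefore the last $e$ components of $p$ vanish.

The function $\vartheta=\sum_{i\le2-e}p_i\theta_i$, built from the angles of $\T^{2-e}$, is thus smooth near the fiber, with values in $\RM/2\pi\ZM$. It satisfies $\{F,\vartheta\}=a(F)$. So $e^{-i\vartheta}u$ is parallel.

\paragraph{Pinch points.}
On a polydisc at $m$, choose $u$ with $r[u]=a(F)$. By~\eqref{eq:compare} and~\eqref{eq:match}, $a$ is flat at $c$. Near a regular fiber, $u$ is a parallel section multiplied by $e^{i\nu}$, where $\nu$ takes values in $\RM/2\pi\ZM$. Thus $a_1(F)=\{J,\nu\}$. Integrating along an $S^1$-orbit shows that $a_1$ takes integer values. Being flat at $c$, it vanishes. By Lemma~\ref{lemm:poincare}, $a(F)$ is a coboundary, so there is a parallel section near $m$.

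\medskip
Lemma~\ref{lemm:glue} now gives a global parallel unit section of $\mathscr E$. For any bounded open set $\Omega\subset\RM^2$, we obtain a Fourier integral operator $U$, microlocally unitary on $F^{-1}(\Omega)$, such that $U^*\hat F'U\sim\hat F+\O(\h^2)$ there.

\subsection{Higher order terms}

Let $2\le k\le N$, and assume that $U^*\hat F'U\sim\hat F+\h^k\hat r$ on $F^{-1}(\Omega)$. The principal symbol $r$ is a cocycle. Replacing $U$ by $Ue^{i\h^{k-1}\hat\nu}$ changes it to $r[\nu]=r+\{F,\nu\}$. We apply Lemma~\ref{lemm:glue} to the trivial $\RM$-bundle.

Near a toric fiber, choose $\nu$ with $r[\nu]=a(F)$. As above, $\lambda+\h^ka(\lambda)$ is within $o(\h^k)$ of $\Sigma_\h$ for each $\lambda\in\Sigma_\h$ near $c$. Near a regular value the other eigenvalues are at distance at least $C^{-1}\h$ from $\lambda$. Hence $a=0$ at regular values, and $a(F)=0$ by continuity.

Near a pinch point, choose again $\nu$ with $r[\nu]=a(F)$. By~\eqref{eq:compare} and~\eqref{eq:match}, $a$ is flat. Also $a_1=0$, because $a(F)$ is a coboundary near regular fibers. So $a(F)$ is a coboundary near the pinch point.

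Thus $r[\nu]=0$ for some $\nu\in C^\infty(F^{-1}(\Omega))$. After cutting $\nu$ off and shrinking $\Omega$ as little as we like, we have gained one order. Induction, followed by Borel summation if $N=\infty$, gives the conjugation.

\subsection{Exact conjugation}

Assume finally that $M$ is compact and that the spectra and the necklaces are equal. Take $U$ as above with $N=\infty$, and let $(e_\lambda)$ be an orthonormal joint eigenbasis of $\hat F$. Each $Ue_\lambda$ is an $\O(\h^\infty)$ quasimode of $\hat F'$ for the value $\lambda$. By item 3 of Lemma~\ref{lemm:eigen}, $Ue_\lambda=e'_\lambda+\O(\h^\infty)$ uniformly, where $(e'_\lambda)$ is an orthonormal joint eigenbasis of $\hat F'$.

The unitary map $e_\lambda\mapsto e'_\lambda$ intertwines the two systems. It differs from $U$ by $\O(\h^\infty)$, because the dimension is $\O(\h^{-2})$. It is therefore a Fourier integral operator.\qed

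\section{Construction of isospectral systems}\label{sec:construction}

We prove item 3 of Theorem~\ref{theo:main}. A necklace of length one has no other rearrangement, so by Lemma~\ref{lemm:topology} we may assume that $M$ is compact. The construction will take place over a small disc $D$. It is therefore enough to treat one focus-focus value $c=0$, with $n\ge2$.

First replace $\hat F$ by $\kappa(\hat F)$, where $\kappa=\mathrm{id}+\O(\h)$ is a symbol equal to $(\Re Z_1,y)$ near $\bar D$. We will undo this change at the end. By Lemma~\ref{lemm:eigen}, after a further modification of size $\O(\h^\infty)$ we have
\begin{equation}\label{eq:normalized}
\Sigma_\h\cap D\subset\h\ZM\times\RM .
\end{equation}
For any system satisfying~\eqref{eq:normalized}, Lemma~\ref{lemm:eigen} and~\eqref{eq:integer} give $\Re Z_j=x+n_j\h$, with $n_j\in\ZM$.

\subsection{The joint spectrum near a focus-focus value}

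The following singular Bohr--Sommerfeld rule is due to \VN~\cite{V00} for pseudodifferential operators. We go through the argument, since we need it for Berezin--Toeplitz operators. For $k\in\ZM$ and $\mu\in\RM$, set
\[
\mathcal S\big(\h(k+i\mu)\big)=i^{-|k|}(2\h)^{i\mu}\,\frac{\Gamma\big(\frac{|k|+1+i\mu}2\big)}{\Gamma\big(\frac{|k|+1-i\mu}2\big)} .
\]

\begin{prop}\label{prop:BS}
Assume~\eqref{eq:normalized}, and let $\lambda\in\h\ZM\times\RM$ stay in a compact subset of $D$. The microlocal solutions of $(\hat F-\lambda)u=\O(\h^\infty)$ form a local system of rank one on the fiber, which is trivial along the $S^1$-orbits. Let $\hol(\lambda)$ be its holonomy around the fiber in the direction of the flow of $H$.

If $\lambda\in\Sigma_\h$, then $\hol(\lambda)=1+\O(\h^\infty)$. Conversely, this relation implies that $\lambda$ is within $\O(\h^\infty)$ of $\Sigma_\h$. Near $0$ there is a symbol $\sigma$ such that
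\begin{equation}\label{eq:hol}
\hol(\lambda)=e^{i\sigma(\lambda)/\h}\prod_j\mathcal S(Z_j(\lambda))^{-1}+\O(\h^\infty).
\end{equation}
\end{prop}

\begin{proof}
At regular points the rank is one by (A3). The holonomy along the $S^1$-orbits is trivial because $e^{2\pi i\hat J/\h}\sim1$ on $F^{-1}(D)$.

In the normal form at $m_j$, write $Z_j(\lambda)=\h(k+i\mu)$. The tempered distribution $v_j^+=|X|^{-1+i\mu}e^{ik\arg X}$ solves $\hat Qv=Z_j(\lambda)v$ componentwise. Let $v_j^-$ be the distribution whose unitary $\h$-Fourier transform is $|\Xi|^{-1-i\mu}e^{ik\arg\Xi}$. The classical formula for $\int_0^\infty t^{i\mu}J_{|k|}(t)\,dt$, where $J_{|k|}$ is the Bessel function, gives
\[
v_j^+=\mathcal S(Z_j(\lambda))\,v_j^- .
\]
By (A3) and item 1 of Lemma~\ref{lemm:eigen}, this solution generates all the microlocal solutions on the polydisc.

Now $v_j^+$ is a WKB family, depending smoothly on $\lambda$, near the outgoing cylinder. The same is true of $v_j^-$ near the incoming one. By (A3), the continuation of $v_j^+$ along the $j$-th cylinder is $e^{i\sigma_j(\lambda)/\h}v_{j+1}^-$, for some symbol $\sigma_j$. This gives~\eqref{eq:hol}.

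An eigenvector is a global solution. By the proof of Lemma~\ref{lemm:eigen}, it is not negligible at a regular point along any sequence $\h\to0$. So its eigenvalue has trivial holonomy. Conversely, if the holonomy is trivial, a microlocal partition of unity glues the local solutions into a quasimode.
\end{proof}

\begin{lemm}\label{lemm:ratio}
Assume that $\prod_j(Z_j)_{p_j}$ is a unit. Then, on $\h\ZM\times\RM$ near $0$, the product $\prod_j\mathcal S(Z_j+2p_j\h)/\mathcal S(Z_j)$ coincides modulo $\O(\h^\infty)$ with a symbol of modulus one.
\end{lemm}

\begin{proof}
Put $\langle P\rangle=P/\bar P$, with $\langle0\rangle=-1$. The functional equation of $\Gamma$ gives $\mathcal S(Z+2\h)=-\langle Z+\h\rangle\mathcal S(Z)$ whenever $\Re Z\in\h\ZM$. So our product is a product of terms $\langle P'\rangle/\langle P\rangle$. Here $P=Z_j+l\h$ and $P'=Z_k+l'\h$ have associate Taylor series, and hence the same real part.

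Regard symbols as smooth functions of $(x,y,\h)$. Then $P'=uP+g$, where $u$ is smooth, $u(0)=1$, and $g$ is flat at the origin. Let $\chi$ be a smooth function equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Where $|P|\ge\h/2$ we have $|x|+|y|+\h\le C|P|$. So $\tilde u=u+\chi(|P|/\h)\,g/P$ is smooth, with the same Taylor series as $u$.

Where $|P|\ge\h$, we have $\langle P'\rangle/\langle P\rangle=\langle\tilde u\rangle$. At the other points of $\h\ZM\times\RM$ we have $\Re P=\Re P'=0$, so the quotient equals $1$. These points satisfy $|x|+|y|=\O(\h)$, and the Taylor series of $u$ is real on the plane $\{\Re P=0\}$. Hence $\langle\tilde u\rangle=1+\O(\h^\infty)$ there.
\end{proof}

\subsection{The classical system}

\begin{lemm}\label{lemm:surgery}
Let $\tau,\pi$ be permutations of $\{1,\dots,n\}$. There is a semitoric system $F'=(J,H')$ on $M$, equal to $F$ outside a compact subset of $F^{-1}(D)$, with the same critical points, critical values and period lattices as $F$, and with the following property. Its pinch points over $0$ are $m_{\tau(1)},\dots,m_{\tau(n)}$ in this cyclic order, and its function~\eqref{eq:eliasson} at $m_{\tau(j)}$ is $z_{\pi(j)}$.
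\end{lemm}

\begin{proof}
\emph{Step 1.} Let $\Lambda=F^{-1}(0)$. Call an $S^1$-invariant function $H_1$, defined near $\Lambda$, \emph{admissible} if:
\begin{itemize}[itemsep=0pt]
\item it vanishes on $\Lambda$;
\item near each pinch point it has the form $g(F)$, with $\partial_yg>0$;
\item at the other points of $\Lambda$, $dH_1=a\,dJ+b\,dH$ with $b>0$.
\end{itemize}
We claim that the germ of $H_1$ along $\Lambda$ extends to a semitoric system $(J,\tilde H)$, which has the same critical points as $F$ and equals $F$ outside a small neighborhood of $\Lambda$.

Let $\xi$ be a vector field on $F^{-1}(D)$ minus the pinch points, with $\xi J=0$ and $\xi H=1$. Near $\Lambda$ we have $\xi H_1\ge C^{-1}$ and $|H_1-H|\le C|F|$. Choose a cutoff $0\le\chi\le1$ on $\RM^2$, equal to $1$ near $0$, such that both its support and $\sup|\lambda|\,|d\chi(\lambda)|$ are small. Then $\tilde H=H+\chi(F)(H_1-H)$ satisfies
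\[
\xi\tilde H=1-\chi+\chi\,\xi H_1+(H_1-H)\,\partial_y\chi>0,
\]
which proves the claim.

\emph{Step 2.} Define $g_j$ by $f_{\pi(j)}(x,g_j(x,y))=f_j(x,y)$. Take $H_1=g_j(F)$ near $m_j$, and take an $S^1$-invariant convex combination of $g_j(F)$ and $g_{j+1}(F)$ along the $j$-th cylinder. This function is admissible. The resulting system $(J,\tilde H)$ has the function $z_{\pi(j)}$ at $m_j$.

Let $\mathcal V(x,y)$ be the area of $\{H\le y\}$ in $J^{-1}(x)/S^1$, and define $\tilde{\mathcal V}$ similarly. Let $\tilde L$ be the multivalued action of $(J,\tilde H)$ which agrees with $L$ near $\partial D$. Then $\Delta=\mathcal V-\tilde{\mathcal V}$ equals $2\pi(L-\tilde L)$. Indeed, both have the same $y$-derivative and vanish near $\partial D$. By~\eqref{eq:action}, $\Delta$ is smooth at $0$. Moreover $\Delta(0)=0$, because the singular fiber has not changed.

\emph{Step 3.} Along one cylinder, let $t\in[0,T]$ be the time of the flow of $\tilde H$, measured from the $S^1$-saturation of a Lagrangian section. We can take $T$ arbitrarily large by staying close to $\Lambda$. Choose $b\in C_0^\infty(0,T)$ with $\int b=1$ and $|b\,\partial_y\Delta(0)|<1$. The equation
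\[
\tilde H=H_2+b(t)\,\Delta(J,H_2)
\]
defines a function $H_2$, extended by $\tilde H$ near the rest of $\Lambda$, which is admissible for $(J,\tilde H)$. Passing from $\tilde H$ to $H_2$ adds $\Delta$ to the area function near $0$. By Step 1, we may thus assume that $\tilde{\mathcal V}=\mathcal V$ near $0$, as well as near $\partial D$.

Define $g$ by $\mathcal V(x,g(x,y))=\tilde{\mathcal V}(x,y)$. Then $g=y$ near $0$ and near $\partial D$. Elsewhere the equation reads $L(x,g)=\tilde L(x,y)$, so $g$ is smooth and $\partial_yg>0$. The system $(J,g(J,\tilde H))$ has the same actions as $F$. This proves the lemma for $\tau=\mathrm{id}$.

\emph{Step 4.} Since $n\ge2$, the closure of the $j$-th cylinder is an embedded Lagrangian sphere. The circle acts on it by rotations, with poles $m_j$ and $m_{j+1}$. Perform the Dehn twist~\cite{Se} in a small equivariant Weinstein neighborhood of this sphere. It is $S^1$-equivariant and is the identity outside this neighborhood, so it preserves $J$. It is antipodal on the sphere, so it exchanges $m_j$ and $m_{j+1}$. These transpositions generate all permutations. Transporting the system of Step 3 by a suitable product of Dehn twists gives any $\tau$.
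\end{proof}

\subsection{End of the proof}

Write the chosen rearrangement in the form~\eqref{eq:perm}, and let $H'$ be given by Lemma~\ref{lemm:surgery}.

Every real $S^1$-invariant function $s$ with compact support in $F^{-1}(D)$ is the principal symbol of a selfadjoint operator $\hat s$ which commutes with $\hat J$ and is microsupported in the support of $s$. To construct it, cut off the Toeplitz quantization of $s$ on both sides by $\chi(\hat F)$, for a suitable $\chi\in C_0^\infty(D)$. Then average under conjugation by $e^{i\theta\hat J/\h}$, for $0\le\theta\le2\pi$. The result commutes with $\hat J$ by~\eqref{eq:normalized}, and it is a Berezin--Toeplitz operator by Egorov's theorem. Adding such operators to $\hat H$ preserves~\eqref{eq:normalized}.

We start from $\hat F'=(\hat J,\hat H+\hat s)$, with $s=H'-H$, and we correct it twice.

\paragraph{Step 1. The necklace.}
At a pinch point $m$ we have $\Re Z'_m=x+n'\h$ for some integer $n'$. In the formal Weyl algebra at $m$, the part of degree $2$ of $\hat J$ is then $q_1-n'\h$. Automorphisms act on this part by linear symplectic maps, so $n'$ depends only on $\hat J$ and $m$. Hence $\Re Z'_m=\Re Z_m$.

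Let $k\ge1$, and add $\h^k\hat s$ to $\hat H'$, where $s=b(F')$ near $m$. By~\eqref{eq:compare}, this changes $\Im Z'_m$ by $-\h^kb\,\partial_yf'$ modulo $\h^{k+1}$. The germ $b$ can be chosen freely at each pinch point. By induction and Borel summation we can therefore prescribe all the terms of positive order of the series $\Im Z'_m$. So we may assume that $\hat F'$ has the necklace~\eqref{eq:perm}. By Proposition~\ref{prop:nf}, we may take the symbols $Z_j+2p_j\h$ as its representatives.

\paragraph{Step 2. The holonomy.}
Locally on $D$ we have $\hol'/\hol=e^{i\delta/\h}$ for some symbol $\delta$. This follows from (A4) away from $0$, and from~\eqref{eq:hol} and Lemma~\ref{lemm:ratio} near $0$. The symbol $\delta$ is real, because the holonomies have modulus one at regular values.

Two local determinations of $\delta$ differ by a symbol $a$ such that $e^{ia/\h}=1+\O(\h^\infty)$ on the lines $x\in\h\ZM$. Such a symbol has the form $2\pi px+\mathrm{const}(\h)$ with $p\in\ZM$, so it extends to $D$ with the same property. Since $D$ is simply connected, there is a global determination $\delta$. We normalize it to vanish near $\partial D$, where $\hat F'\sim\hat F$. The period lattices agree, so $d\delta_0\in2\pi\ZM\,dx$. Hence $\delta_0=0$.

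Assume that $\delta=\h^k\delta_k+\O(\h^{k+1})$, with $k\ge1$. Let $s$ be an invariant function as above which vanishes near the pinch points. Adding $\h^k\hat s$ to $\hat H'$ does not change the necklace. By the transport equation, it changes $\delta$ by $-\h^k\oint s\,dt+\O(\h^{k+1})$, where the integral is taken over one period of the reduced flow of $H'$.

Fix an invariant function $\chi\ge0$ which vanishes near the pinch points and equals $1$ outside small neighborhoods of them. The function $\varpi=\oint\chi\,dt$ is smooth and positive on $D$. The choice $s=\chi\cdot(\delta_k/\varpi)(F')$ removes $\delta_k$. By induction and Borel summation, we obtain $\hol'=\hol+\O(\h^\infty)$.

\paragraph{Step 3. The spectrum.}
By Proposition~\ref{prop:BS}, the two spectra now agree modulo $\O(\h^\infty)$ on compact subsets of $D$. They also agree outside a smaller disc, where $\hat F'\sim\hat F$. Apply $\kappa^{-1}$ to return to the original system $\hat F$.

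By item 3 of Lemma~\ref{lemm:eigen}, for $\h$ small both spectra are simple, and there is a bijection $\Sigma'_\h\to\Sigma_\h$ which moves points by $\O(\h^\infty)$. Keep the eigenvectors of $\hat F'$ and replace each eigenvalue by its image. This changes $\hat F'$ by $\O(\h^\infty)$ and makes the spectra equal. For the finitely many remaining values of $\h$, take $\hat F'=\hat F$. The proof of Theorem~\ref{theo:main} is complete.\qed

\section{An example: coupled angular momenta}\label{sec:example}

We show that non-zero shifts occur in Definition~\ref{defi:rearr}. On the product $S^2\times S^2$ of two unit spheres, with points $(a,b)$, consider
\[
J=a_3+b_3,\qquad H=a_1b_1+a_2b_2 .
\]
This system is semitoric, see~\cite{HP,PPT}. Its fiber over $0$ has two pinch points, $m_1=(\text{north},\text{south})$ and $m_2=(\text{south},\text{north})$. Exchanging the two spheres is a symmetry of the system, so both points have the same function $z=x+if$.

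Let $\h=1/k$, and quantize the two spheres by spins $k+1$ and $k$. This amounts to taking $\mathscr L=\mathcal O(2)\boxtimes\mathcal O(2)$ and $\mathscr K=\mathcal O(2)\boxtimes\mathcal O$. In terms of the spin matrices $A_i$ and $B_i$, set
\[
\hat J=\h(A_3+B_3),\qquad\hat H=\h^2(A_1B_1+A_2B_2).
\]
Near $m_1$, the operators $A_3$ and $B_3$ are microlocally conjugate to $k+1-N_1$ and $-k+N_2$, where the $N_i$ are the number operators of two harmonic oscillators. So $\hat J$ is conjugate to $\h+\h(N_2-N_1)$, and the second term is the Weyl quantization of a quadratic form. Hence $\Re Z_1=x-\h$. In the same way, $\Re Z_2=x+\h$.

By Step 1 at the end of Section~\ref{sec:construction}, we can change the lower order terms of $\hat H$ so that
\[
Z_1=x-\h+if,\qquad Z_2=x+\h+ig,\qquad g=f+\h(x^2+f^2).
\]
Then
\[
(Z_1)_1\,(Z_2)_{-1}=\frac{x+if}{x+ig}=\frac1{1+i\h(x-if)}
\]
is a unit. So $(x+\h+if,\ x-\h+ig)$ is a rearrangement of $(Z_1,Z_2)$. The two necklaces differ modulo $\h^2$.

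Theorem~\ref{theo:main} now gives a second system, on the same Hilbert spaces, with exactly the same joint spectrum. By Proposition~\ref{prop:classical}, the two classical systems are isomorphic. Yet the quantum systems are not conjugate, even modulo $\O(\h^2)$.

\appendix
\section{Semiclassical operators}

We refer to~\cite[Section 7.1 and Appendix A]{LV} for the definitions. All our computations take place over compact subsets of phase space, where the following facts hold in the three cases (M1)--(M3).

\begin{enumerate}[label=(A\arabic*)]
\item \emph{Symbolic calculus.} The principal symbol of $\frac i\h[\hat a,\hat b]$ is $\{a,b\}$, and asymptotic series of operators can be summed. If $g$ is a compactly supported symbol, then $g(\hat F)$ is a semiclassical operator with principal symbol $g_0\circ F$. In a microlocal chart, a compactly microsupported operator with Weyl symbol $a$ has trace $(2\pi\h)^{-2}\int a+\O(\h^\infty)$.

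\item \emph{Fourier integral operators} (\cite{GS}, \cite[Theorems 3.1 and 3.2]{Ch07}). Let $\varphi$ be a symplectomorphism between simply connected phase spaces of the same kind, or a Darboux chart. The Fourier integral operators associated with $\varphi$ have principal symbols in a Hermitian line bundle $\mathscr E$. This is the Maslov bundle in case (M1), and $\operatorname{Hom}(\mathscr K,\varphi^*\mathscr K')$ in the other cases. We normalize its metric so that $U^*U$ has principal symbol $|u|^2$ when $U$ has principal symbol $u$.

On each relatively compact subset of its domain, a local unit section of $\mathscr E$ is the principal symbol of a microlocally unitary $U$. This $U$ is unique up to a unitary semiclassical factor $1+\O(\h)$. Conjugation by $U$ is a microlocal isomorphism of the algebras of semiclassical operators, which acts on principal symbols by $\varphi^*$ (Egorov's theorem). Egorov's theorem also holds for $e^{i\theta\hat J/\h}$, smoothly in $\theta$.

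\item \emph{Microlocal solutions} (\cite{V00,Ch03}). Let $\lambda_\h\to b$. The microsupport of a microlocal solution of $(\hat F-\lambda_\h)u=\O(\h^\infty)$ lies in $F^{-1}(b)$ and is invariant under the joint flow. Near a regular point of this fiber, $\hat F-b$ is conjugate to $(\frac\h i\partial_1,\frac\h i\partial_2)$. So the solutions there form a free module of rank one, generated by a WKB family which depends smoothly on $\lambda$. Two such families, with microlocal norms of order one, differ by a factor $e^{i\sigma(\lambda)/\h}$, where $\sigma$ is a symbol with real leading term.

\item \emph{Regular Bohr--Sommerfeld rules} (\cite{V00,Ch03}, \cite[Theorem 4.3]{LV}). Near a regular value the joint eigenvalues are simple, and $\Sigma_\h=G(\h\ZM^2)+\O(\h^\infty)$. Here $G$ is a real symbol and $G_0^{-1}$ is an action diffeomorphism. The holonomies of the microlocal solutions along the two corresponding cycles are $\exp\big(\frac{2\pi i}\h(G^{-1})_j(\lambda)\big)$, $j=1,2$. Together with ellipticity outside $B$, this shows that $\Sigma_\h$ converges locally to $B$.

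\item \emph{Transversally elliptic values} (\cite[Theorem 7.4]{LV}). Near such a value and for $\h$ small, the joint spectral projector onto the ball of radius $\h^2$ around an eigenvalue has rank one.
\end{enumerate}

\end{document}
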